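\documentclass{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Embedded Neumann--Poincar\'e eigenvalues in 3D]{A short proof of infinitely many embedded eigenvalues\\ for the Neumann--Poincar\'e operator in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Perfekt and Shipman showed that attaching a small, nearly flat conical tip to a sphere produces infinitely many eigenvalues inside the essential spectrum of the Neumann--Poincar\'e (NP) operator. This article gives a short proof that uses Dirichlet integrals in place of kernel estimates. A spherical harmonic concentrated at the equator yields a spectral point of the $n$th Fourier component exponentially close to $1/(2n+1)$. Completing a square in a one-dimensional integral shows that the essential spectrum of that component does not extend beyond $1/(4n)$. The tip need not be small or flat.
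\end{abstract}
\maketitle

\section{Introduction}

Consider a bounded Lipschitz domain $\Omega\subset\R^3$ with connected boundary $\Gamma$, outward unit normal $\nu$ and surface measure $d\sigma$. For $f\in L^2(\Gamma)$, the adjoint NP operator and the single-layer potential are
\begin{align*}
K_\Gamma f(x)&=\frac1{2\pi}\,\mathrm{p.v.}\!\int_\Gamma\frac{(x-y)\cdot\nu_x}{|x-y|^3}\,f(y)\,d\sigma(y), && x\in\Gamma,\\
S_\Gamma f(x)&=\frac1{2\pi}\int_\Gamma\frac{f(y)}{|x-y|}\,d\sigma(y), && x\in\R^3.
\end{align*}
Completing $L^2(\Gamma)$ in the norm $\|f\|_{\cE}^2=\langle S_\Gamma f,f\rangle_{L^2(\Gamma)}$ gives the energy space $\cE\simeq H^{-1/2}(\Gamma)$, on which $K_\Gamma$ is bounded and self-adjoint \cite{KPS,PP14}.

Corners and conical points of $\Gamma$ create intervals of essential spectrum \cite{BZ,HP,PP17}, and one may ask whether such an interval can contain eigenvalues. For planar curves this was observed numerically by Helsing, Kang and Lim \cite{HKL} and proved by Li and Shipman \cite{LS}, by means of a reflection symmetry. Li, Perfekt and Shipman \cite[Theorem~1]{LPS} then used rotational symmetry to construct a conical perturbation of the unit sphere with infinitely many embedded eigenvalues. Their argument compares the Fourier components of the kernels of the two surfaces through Legendre function asymptotics, the Schur test and a Schatten class estimate. It needs a small, nearly flat tip with controlled curvature, and it produces eigenvalues for an unspecified infinite set of Fourier indices.

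Our purpose is to prove their theorem more simply. The restrictions disappear in the process. By a \emph{conical perturbation} of the unit sphere we mean a surface of revolution that agrees with the sphere near the equator and is smooth except for one outward conical tip, of any angle; see Definition~\ref{def:pert}.

\begin{theorem}\label{thm:main}
For every conical perturbation $\Gamma$ of the unit sphere, the essential spectrum of $K_\Gamma\colon\cE\to\cE$ contains infinitely many eigenvalues. More precisely, there are $b>0$ and $q\in(0,1)$ such that $[0,b]\subset\sigma_{\ess}(K_\Gamma)$ and, for every sufficiently large $n$, $K_\Gamma$ has an eigenvalue
\[
z_n=\frac1{2n+1}+O(nq^n).
\]
\end{theorem}

The proof has four steps.
\begin{enumerate}[label=(\alph*)]
\item We replace $K_\Gamma$ by an operator $T_\Omega$ defined by Dirichlet integrals. It acts on a space that does not depend on $\Omega$, and it splits into Fourier components $T^n_\Omega$.
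\item\label{it:ess} For $n\ge1$, the essential spectrum of $T_\Omega^n$ in $(-1,1)$ is an interval $[0,b_n]$ with $0<b_n\le 1/(4n)$.
\item\label{it:quasi} The ball has an explicit eigenfunction with eigenvalue $1/(2n+1)$ that is exponentially small away from the equator. Hence $T^n_\Omega$ has a spectral point $z_n$ exponentially close to $1/(2n+1)$.
\item For large $n$ we have $b_n<z_n<b_1$. So $z_n$ is an eigenvalue of $T^n_\Omega$ lying in the essential spectrum of $T^1_\Omega$.
\end{enumerate}

The plan of separating $1/(2n+1)$ from the essential spectrum of the $n$th component comes from \cite{LPS}. The simplification lies in the proofs of \ref{it:ess} and \ref{it:quasi}. In particular, \ref{it:quasi} is the hardest part of \cite{LPS}, and it takes a few lines here because we perturb one eigenfunction rather than a whole operator.

Several of the tools are borrowed. The operator $T_\Omega$ expresses Poincar\'e's variational problem \cite{KPS}, and we use it much as Bonnetier and Zhang \cite{BZ} do for planar corners. The essential spectrum at a conical point was determined by Helsing and Perfekt \cite{HP} in terms of Legendre functions; we derive what we need directly. The comparison functions behind the bound $1/(4n)$ are modeled on the bounds for Bessel function ratios of Amos \cite{Amos} and on their derivation from a Riccati equation by Segura \cite{Segura}. From layer potential theory the proof uses only the jump relations and the compactness of $K_\Gamma$ for smooth $\Gamma$.

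Section~\ref{sec:prelim} introduces $T_\Omega$ and states the two lemmas that make up \ref{it:ess}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}, and the two lemmas are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We describe in turn the variational operator and its Fourier components, the essential spectrum due to a conical tip, and a family of eigenfunctions for the ball.

\subsection*{Notation}
Let $\cH$ be the completion of $C_c^\infty(\R^3)$ for the inner product $\langle u,v\rangle=\int_{\R^3}\nabla u\cdot\nabla\bar v$, with norm $\|\cdot\|$. By the Sobolev and Rellich theorems, $\cH$ embeds compactly in $L^2$ of any ball. We write $B$ for the open unit ball and $\triangle$ for symmetric difference. Rotations are always about the $x_3$-axis, and $\theta$ is the angle around it.

\subsection{The variational operator and rotational symmetry}
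For a measurable set $D\subset\R^3$, define a self-adjoint contraction $T_D$ on $\cH$ by
\[
\langle T_Du,v\rangle=\int_{\R^3\setminus D}\nabla u\cdot\nabla\bar v-\int_D\nabla u\cdot\nabla\bar v .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:local}
\|T_Du-T_{D'}u\|\le2\|\nabla u\|_{L^2(D\triangle D')}.
\end{equation}
The link with $K_\Gamma$ is well known \cite{BZ,KPS}, and we recall the argument.

\begin{lemma}\label{lem:TK}
In the interval $(-1,1)$, the operators $T_\Omega$ and $K_\Gamma\colon\cE\to\cE$ have the same eigenvalues and the same essential spectrum.
\end{lemma}

\begin{proof}
For $f\in L^2(\Gamma)$, the interior and exterior normal derivatives of $S_\Gamma f$ are $f-K_\Gamma f$ and $-f-K_\Gamma f$; see \cite{Verchota} or \cite[Section~2]{HP}. By Green's formula,
\[
\langle S_\Gamma f,v\rangle=2\int_\Gamma f\,\bar v\,d\sigma,\qquad
\langle T_\Omega S_\Gamma f,v\rangle=2\int_\Gamma (K_\Gamma f)\,\bar v\,d\sigma,\qquad v\in\cH.
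\]
Thus $S_\Gamma/\sqrt2$ extends to an isometry of $\cE$ into $\cH$, and $T_\Omega S_\Gamma=S_\Gamma K_\Gamma$. The orthogonal complement of its range consists of the functions with zero trace on $\Gamma$. On such functions $T_\Omega$ is multiplication by $-1$ in $\Omega$ and by $1$ outside, which contributes only $\pm1$ to the spectrum.
\end{proof}

Let $\cH_n\subset\cH$ be the closed subspace of functions whose dependence on $\theta$ is through a factor $e^{in\theta}$. If $D$ is rotationally symmetric, then $T_D$ commutes with rotations and so preserves $\cH_n$. We denote its restriction to $\cH_n$ by $T_D^n$.

\subsection{The essential spectrum due to a conical tip}\label{sec:tip}
Let $W$ be an infinite open circular cone about the $x_3$-axis, with half-aperture $\alpha\in(0,\pi/2)$. The following two lemmas are proved in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:cone}
For every $n\ge1$ there is a number $b_n$ such that
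\[
\sigma(T_W^n)\cap(-1,1)=[0,b_n],\qquad 0<b_n\le\frac1{4n}.
\]
\end{lemma}

\begin{lemma}\label{lem:loc}
Let $\Omega$ be rotationally symmetric. Assume that it coincides with $W$ near the vertex of $W$, and that $\Gamma$ is $C^\infty$ away from that point. Then, for every $n\geq1$,
\[
\sigma_{\ess}(T_\Omega^n)\cap(-1,1)=[0,b_n].
\]
\end{lemma}

\subsection{Eigenfunctions for the ball}
For $n\ge1$, let
\[
U_n(x)=(x_1+ix_2)^n\min\{1,|x|^{-2n-1}\}.
\]
This function belongs to $\cH_n$ and is harmonic off $\partial B$. It is homogeneous of degree $n$ inside $B$ and of degree $-n-1$ outside. Green's formula therefore gives, for $v\in\cH$,
\[
\int_B\nabla U_n\cdot\nabla\bar v=n\int_{\partial B}U_n\bar v\,d\sigma,\qquad
\int_{\R^3\setminus B}\nabla U_n\cdot\nabla\bar v=(n+1)\int_{\partial B}U_n\bar v\,d\sigma .
\]
Consequently
\begin{equation}\label{eq:ball}
T_BU_n=\frac{U_n}{2n+1},\qquad \|U_n\|^2=2\pi(2n+1)\int_{-1}^1(1-z^2)^n\,dz\ge1,
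\end{equation}
where the inequality follows from $1-z^2\ge1-|z|$. Direct differentiation shows that, off $\partial B$,
\begin{equation}\label{eq:grad}
|\nabla U_n|\le5n\,\eta^{\,n-1},\qquad\text{where}\quad \eta(x)=|x_1+ix_2|\min\{1,|x|^{-2}\}.
\end{equation}
The function $\eta$ is continuous, and $\eta<1$ everywhere except on the equator $\partial B\cap\{x_3=0\}$.

\section{The NP operator on conical perturbations of the sphere}\label{sec:main}

In this section we show that $U_n$ remains an approximate eigenfunction when the ball is modified away from its equator, and we deduce the theorem.

\subsection{The class of perturbations}

\begin{definition}\label{def:pert}
The surface $\Gamma=\partial\Omega$ is a \emph{conical perturbation} of the unit sphere if
\begin{enumerate}[label=(\roman*)]
\item $\Omega$ satisfies the hypotheses of Lemma~\ref{lem:loc} for a cone $W$ of some half-aperture $\alpha\in(0,\pi/2)$;
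\item the closure of $\Omega\triangle B$ does not meet the equator.
\end{enumerate}
\end{definition}

Such surfaces exist for every $\alpha\in(0,\pi/2)$: take the convex hull of $B$ and the point $(0,0,1/\sin\alpha)$, and smooth its boundary near the circle where the cone touches the sphere. The class also contains all the $(\alpha,\varepsilon)$-perturbations with $\alpha<\pi/2$ that are used in \cite{LPS}.

\subsection{Approximate eigenfunctions}

\begin{lemma}\label{lem:quasi}
If $\Gamma$ is a conical perturbation of the unit sphere, then there are $C>0$ and $q\in(0,1)$ such that
\[
\Big\|\Big(T_\Omega-\frac1{2n+1}\Big)U_n\Big\|\le Cnq^n\|U_n\|,\qquad n\ge1.
\]
\end{lemma}

\begin{proof}
The closure of $\Omega\triangle B$ is compact and misses the equator, so $\eta\le q$ on it for some $q\in(0,1)$. By \eqref{eq:local}, \eqref{eq:ball} and \eqref{eq:grad}, the left-hand side is
\[
\|T_\Omega U_n-T_BU_n\|\le2\|\nabla U_n\|_{L^2(\Omega\triangle B)}\le10\,|\Omega\triangle B|^{1/2}\,nq^{n-1}.
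\]
Since $\|U_n\|\ge1$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
As $T_\Omega^n$ is self-adjoint and $U_n\in\cH_n$, Lemma~\ref{lem:quasi} provides a point $z_n\in\sigma(T_\Omega^n)$ with $|z_n-1/(2n+1)|\le Cnq^n$. For all sufficiently large $n$, therefore,
\[
b_n\le\frac1{4n}<z_n<b_1.
\]
By Lemma~\ref{lem:loc}, $z_n$ is not in the essential spectrum of $T^n_\Omega$. It is thus an eigenvalue of $T_\Omega^n$, and hence of $T_\Omega$. The same lemma gives $[0,b_1]\subset\sigma_{\ess}(T^1_\Omega)\subset\sigma_{\ess}(T_\Omega)$. By Lemma~\ref{lem:TK}, both statements hold for $K_\Gamma$ as well. Finally, the $z_n$ are positive and tend to $0$, so infinitely many of them are distinct. This proves the theorem with $b=b_1$.
\end{proof}

\begin{remark}
The index $1$ plays no special role. For each fixed $m\ge1$, all but finitely many of the $z_n$ lie in $\sigma_{\ess}(T_\Omega^m)$.
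\end{remark}

\section{The cone estimate and localization}\label{sec:proofs}

It remains to prove Lemmas~\ref{lem:cone} and~\ref{lem:loc}. Translations along the $x_3$-axis and the reflection $x_3\mapsto-x_3$ preserve $\cH_n$, so we may take $W=\{x:x_3>|x|\cos\alpha\}$. The integer $n\ge1$ is fixed throughout.

\subsection{Proof of Lemma~\ref{lem:cone}}
\begin{proof}
\emph{Separation of variables.} Use the logarithm of the radius and Mercator coordinates on the sphere,
\[
x=e^s(\sech t\cos\theta,\ \sech t\sin\theta,\ -\tanh t),\qquad s,t\in\R.
\]
Then $W=\{t<t_0\}$, where $\tanh t_0=-\cos\alpha$, so that $t_0<0$. Moreover,
\[
|\nabla u|^2\,dx=e^s\big(\sech^2t\,|u_s|^2+|u_t|^2+|u_\theta|^2\big)\,ds\,dt\,d\theta .
\]
Write $u\in\cH_n$ as $u=(2\pi)^{-1/2}e^{-s/2}e^{in\theta}\varphi(s,t)$, and let $\hat\varphi(\xi,t)$ be the unitary Fourier transform of $\varphi$ in $s$. By Plancherel's theorem,
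\begin{equation}\label{eq:planch}
\int_W|\nabla u|^2=\int_\R E_\xi^-\big(\hat\varphi(\xi,\cdot)\big)\,d\xi,\qquad
\int_{\R^3\setminus W}|\nabla u|^2=\int_\R E_\xi^+\big(\hat\varphi(\xi,\cdot)\big)\,d\xi,
\end{equation}
where, for $h\in H^1(\R)$,
\[
E^\pm_\xi(h)=\int_{\pm(t-t_0)>0}\big(|h'|^2+(n^2+w_\xi)|h|^2\big)\,dt,\qquad
w_\xi(t)=\big(\xi^2+\tfrac14\big)\sech^2t .
\]
Conversely, every $\varphi$ with finite energy in \eqref{eq:planch} comes from some $u\in\cH_n$, since cutting off and mollifying approximates it in energy by functions in $C_c^\infty(\R^2)$.

Let $m_\pm(\xi)>0$ be the minimum of $E^\pm_\xi(h)$ subject to $h(t_0)=1$, and let $h_\xi\in H^1(\R)$ equal the respective minimizer on each side of $t_0$. These depend continuously on $\xi$, because $w_\xi$ does so in the supremum norm. Decompose
\[
\hat\varphi(\xi,t)=c(\xi)h_\xi(t)+g(\xi,t),\qquad g(\xi,t_0)=0.
\]
By minimality, $E^\pm_\xi(\hat\varphi)=m_\pm|c|^2+E^\pm_\xi(g)$. Now $\|u\|^2$ is the sum of the two integrals in \eqref{eq:planch}, and $\langle T_Wu,u\rangle$ is the second minus the first. The decomposition is therefore orthogonal, and $T_W^n$ multiplies $g$ by $\sgn(t-t_0)$ and multiplies $c\in L^2(\R,(m_++m_-)\,d\xi)$ by the continuous function
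\[
\Lambda(\xi)=\frac{m_+(\xi)-m_-(\xi)}{m_+(\xi)+m_-(\xi)} .
\]
Hence $\sigma(T_W^n)=\{-1,1\}\cup\overline{\Lambda(\R)}$. It suffices to show that $0<\Lambda\le1/(4n)$ and that $\Lambda(\xi)\to0$ as $|\xi|\to\infty$.

\smallskip
\emph{Positivity.} Since $t_0<0$, we have $w_\xi(t_0+y)>w_\xi(t_0-y)$ for all $y>0$. Reflecting the minimizer of $E_\xi^+$ across $t_0$ shows that $m_-<m_+$. Thus $\Lambda>0$.

\smallskip
\emph{The upper bound.} Fix $\xi$ and one of the two signs, and put $w(y)=w_\xi(t_0\pm y)$ for $y\ge0$. Then $|w'|\le2w$, and $m_\pm$ is the minimum of
\[
E(h)=\int_0^\infty\big(h'^2+(n^2+w)h^2\big)\,dy
\]
over real $h\in H^1(0,\infty)$ with $h(0)=1$. If $a$ and $a'$ are bounded, completing the square and integrating by parts gives
\begin{equation}\label{eq:square}
E(h)=a(0)+\int_0^\infty(h'+ah)^2\,dy+\int_0^\infty(n^2+w-a^2+a')\,h^2\,dy .
\end{equation}
For $k\in\{n-1,n+1\}$, choose
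\[
a=n+p_k-k,\qquad p_k=\sqrt{k^2+w}.
\]
Then $a\ge n$, and
\[
n^2+w-a^2=2(k-n)(p_k-k),\qquad |a'|\le\frac{w}{p_k}=\frac{(p_k+k)(p_k-k)}{p_k}\le2(p_k-k).
\]
For $k=n+1$ the last integral in \eqref{eq:square} is therefore nonnegative, and so $m_\pm\ge a(0)$. For $k=n-1$ it is nonpositive, and the test function $h(y)=\exp(-\int_0^ya)$ gives $m_\pm\le a(0)$. The numbers $p_k(0)$ are the same for both signs, so
\[
L:=p_{n+1}(0)-1\le m_-<m_+\le p_{n-1}(0)+1=:M .
\]
Let $P=M+L=p_{n+1}(0)+p_{n-1}(0)$. Since $p_{n+1}^2-p_{n-1}^2=4n$, we have $M-L=2-4n/P$, and hence
\[
\Lambda(\xi)\le\frac{M-L}{M+L}=\frac2P-\frac{4n}{P^2}=\frac1{4n}-\frac1{4n}\Big(1-\frac{4n}P\Big)^2\le\frac1{4n}.
\]
The same line shows that $\Lambda(\xi)\le 2/P$, which tends to $0$ as $|\xi|\to\infty$.
\end{proof}

\begin{remark}
Expressing $h_\xi$ through the Legendre functions $P^n_{-1/2+i\xi}(\pm\tanh t)$ turns $\Lambda$ into the quotient found in \cite[Theorem~6.3]{HP}. The sign of the essential spectrum was also known; in \cite{LPS} it is deduced from \cite[Theorem~7.5]{BCC}.
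\end{remark}

\subsection{Proof of Lemma~\ref{lem:loc}}
This is a standard localization with Weyl sequences; compare \cite{BZ,LCP,PP17}. Recall Weyl's criterion: $\lambda$ is in the essential spectrum of a self-adjoint operator $T$ if and only if there are unit vectors $u_j$ tending weakly to $0$ with $(T-\lambda)u_j\to0$.

\begin{proof}
Suppose first that $\lambda\in\sigma(T_W^n)$. Choose unit vectors $u_j\in\cH_n\cap C_c^\infty(\R^3)$ with $(T_W-\lambda)u_j\to0$. The dilations $u\mapsto\delta^{-1/2}u(\cdot/\delta)$ are unitary on $\cH_n$ and commute with $T_W$, so we may assume that $\supp u_j\subset\{|x|<1/j\}$. Then $u_j\to0$ weakly, and $T_\Omega u_j=T_Wu_j$ for large $j$ by \eqref{eq:local}. Hence $\lambda\in\sigma_{\ess}(T_\Omega^n)$.

In view of Lemma~\ref{lem:cone}, it remains to show that every $\lambda\in\sigma_{\ess}(T^n_\Omega)$ with $0<|\lambda|<1$ belongs to $\sigma(T_W^n)$. Take unit vectors $u_j\in\cH_n$ tending weakly to $0$ with $(T_\Omega-\lambda)u_j\to0$. Let $\chi\in C_c^\infty(\R^3)$ be real and radial, equal to $1$ near the origin, and supported in a ball in which $\Omega$ and $W$ coincide. For $v\in\cH$, the product rule gives
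\[
\langle(T_\Omega-\lambda)(\chi u_j),v\rangle-\langle(T_\Omega-\lambda)u_j,\chi v\rangle
=\int_{\R^3}\kappa\,\nabla\chi\cdot(u_j\nabla\bar v-\bar v\nabla u_j),
\]
where $\kappa=-1-\lambda$ in $\Omega$ and $\kappa=1-\lambda$ outside. The right-hand side tends to $0$ uniformly for $\|v\|\le1$. Indeed, $u_j\to0$ in $L^2(\supp\chi)$, while $\nabla u_j\to0$ weakly in $L^2$ and the fields $\kappa\bar v\nabla\chi$ lie in a compact subset of $L^2$. It follows that
\begin{equation}\label{eq:split}
(T_\Omega-\lambda)(\chi u_j)\to0\qquad\text{and}\qquad(T_\Omega-\lambda)\big((1-\chi)u_j\big)\to0.
\end{equation}

Round off the tip of $\Omega$, within a ball where $\chi=1$, to obtain a smooth domain $\Omega'$. By \eqref{eq:local}, we may replace $T_\Omega$ by $T_W$ in the first limit of \eqref{eq:split} and by $T_{\Omega'}$ in the second. Because $\partial\Omega'$ is smooth, $K_{\partial\Omega'}$ is compact on its energy space \cite{KPS}, so $\lambda\notin\sigma_{\ess}(T_{\Omega'})$ by Lemma~\ref{lem:TK}. Weyl's criterion now forces the weakly null sequence $(1-\chi)u_j$ to tend to $0$ in norm. Therefore the vectors $\chi u_j\in\cH_n$ satisfy $\|\chi u_j\|\to1$ and $(T_W-\lambda)(\chi u_j)\to0$, which means that $\lambda\in\sigma(T_W^n)$.
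\end{proof}

\end{document}
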